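\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mrl}{M_r^{(\le\ell)}}

\begin{document}

\title{On the Asymptotic Size of Optimal Identifying Codes\\ in Binary Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code in the binary Hamming space $\F^n$ is $(r,\le\ell)$-identifying
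if every set of at most $\ell$ words is determined by the codewords
within distance $r$ from it. The problem of finding the smallest size
$\Mrl(n)$ of such a code goes back to Karpovsky, Chakrabarty and
Levitin (1998). We solve it asymptotically for every fixed radius
$r\ge1$: whenever $1\le\ell=o(n)$,
$$\Mrl(n)=(1+o(1))\,\max\{2,\,2\ell-1\}\,\frac{2^n}{\binom nr}.$$
For $\ell=1$, this proves the conjecture that the optimal size is
eventually monotone in $n$. It also proves the direct sum conjecture up
to finitely many exceptions for each pair of positive radii.

We show further that $\Mrl(n)=\Omega(n^{3/2}/\log n)$ for all $r$ and
all $\ell\ge2$. Thus, for $\ell\ge2$, the exponent is best possible in
the bound $O(n^{3/2})$ obtained by Janson and Laihonen for radii close
to $n/2$.
\end{abstract}

\section{Introduction}

Let $\F=\{0,1\}$ be the field with two elements and let
$[n]=\{1,\dots,n\}$. The elements of $\F^n$ are \emph{words}, and its
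subsets are \emph{codes}. We write $\supp(x)$ for the set of nonzero
coordinates of a word $x$, so that the \emph{Hamming distance} is
$d(x,y)=|\supp(x+y)|$. For $A\subseteq[n]$, the word $x+A$ is obtained
from $x$ by changing the coordinates in $A$. Once a radius $r$ has been
chosen, we say that $x$ \emph{covers} $y$ if $d(x,y)\le r$. Each word
covers
$$V(n,r)=\sum_{i=0}^r\binom ni$$
words. The \emph{density} of a code $C\subseteq\F^n$ is $|C|/2^n$. For
$X\subseteq\F^n$, put
$$I_r(X)=I_r(C;X)=\{c\in C\mid d(c,x)\le r\text{ for some }x\in X\},$$
and abbreviate $I_r(C;\{x\})$ to $I_r(C;x)$ or $I_r(x)$.

\begin{definition}
A code $C\subseteq\F^n$ is \emph{$(r,\le\ell)$-identifying} if the map
$X\mapsto I_r(C;X)$ is injective on the subsets of $\F^n$ with at most
$\ell$ elements.
\end{definition}

We let $\Mrl(n)$ be the least size of such a code ($\infty$ if there is
none), and write $M_r(n)=M_r^{(\le1)}(n)$.

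Karpovsky, Chakrabarty and Levitin \cite{kcl} introduced these codes in
order to locate faults in a network of processors. The codewords are
the processors that run tests, and $I_r(X)$ is the set of alarms raised
when the processors in $X$ fail. The hypercube is one of their main
examples, and the numbers $\Mrl(n)$ have been studied ever since; see
\cite[Section 3]{survey} for a recent survey.

Two counting bounds are basic. If $\ell=1$, at most $|C|$ words can be
covered by just one codeword, and therefore \cite{kcl}
\begin{equation}\label{lb1}
M_r(n)\ge\frac{2^{n+1}}{V(n,r)+1}.
\end{equation}
If $\ell\ge2$ and $r\ge1$, every word $x$ must be covered by at least
$2\ell-1$ codewords. Indeed, two distinct codewords $c,c'\in I_r(x)$ are
both covered by $x+c+c'\ne x$. So if $|I_r(x)|\le2\ell-2$, there is a
set $Y\not\ni x$ of at most $\ell-1$ words with
$I_r(Y\cup\{x\})=I_r(Y)$. Hence
\begin{equation}\label{lb2}
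\Mrl(n)\ge(2\ell-1)\frac{2^n}{V(n,r)};
\end{equation}
see \cite{hlr,lr,elr2} and \cite[Section 3.5]{survey} for this bound and
its refinements.

For $r=1$ and $\ell\ge2$, the bound \eqref{lb2} is attained for
infinitely many $n$ \cite{lai,rhl}. For $\ell=1$, identifying codes are
obtained in \cite{kcl} by putting a sphere of radius $r$ around each
word of a covering code of radius $2r$. When $r=1$, known covering codes
(see \cite{chll}) then match \eqref{lb1} asymptotically along a sparse
sequence of lengths. When $r\ge2$, however, even a perfect covering code
would give the constant $\binom{2r}{r}$ in place of $2$. The direct sum
of $r$ codes of radius one \cite{elr1,elr2} shows that $\Mrl(n)$ has
order $2^n/V(n,r)$ for all fixed $r$ and $\ell$, but it loses a factor
exponential in $r$. To our knowledge, the correct constant has not been
found for any $r\ge2$, nor for $r=\ell=1$ when $n$ runs through all
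lengths.

Our main result is that \eqref{lb1} and \eqref{lb2} are asymptotically
exact for every fixed radius. (It is proved in Section~\ref{Spf}, using
a construction given in Section~\ref{Sconstr}.)

\begin{theorem}\label{Tmain}
Let $r\ge1$ be fixed, and let $\ell=\ell(n)\ge1$ satisfy $\ell=o(n)$.
Then, as $n\to\infty$,
$$\Mrl(n)=(1+o(1))\,\max\{2,\,2\ell-1\}\,\frac{2^n}{V(n,r)}.$$
In particular, $M_r(n)=(1+o(1))\,r!\,2^{n+1}/n^r$.
\end{theorem}

The case $\ell=1$ shows what such a code has to achieve. Almost every
word must be covered by exactly two codewords. But two codewords at
distance $2r$ have $\binom{2r}{r}$ midpoints, and all but one of these
must be covered by further codewords. These further coverings must
therefore be concentrated on a vanishing fraction of the space.

Theorem~\ref{Tmain} bears on two conjectures discussed in
\cite[Section 3.4]{survey}. Moncel \cite{moncel} proved that $M_1(n)$ is
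monotone in $n$ and asked about larger radii. Monotonicity can fail for
small $n$, and the conjecture that it holds for all large $n$ is listed
as open in \cite{survey}. The direct sum conjecture of \cite{kcl,bhl}
states that $M_{r+t}(n+m)\le M_r(n)M_t(m)$. We also obtain the
asymptotic size of optimal \emph{$r$-locating-dominating} codes (cf.\
\cite{hlr2}), for which the sets $I_r(x)$ are required to be nonempty
and distinct only for $x\notin C$.

\begin{corollary}\label{Cor}
Let $r,t\ge1$ be fixed.
\begin{enumerate}
\item[(i)] We have $M_r(n+1)/M_r(n)\to2$. Thus $M_r(n)<M_r(n+1)$ for all
large $n$.
\item[(ii)] We have $M_{r+t}(n+m)\le M_r(n)M_t(m)$ for all but finitely
many pairs $(n,m)$ with $n>r$ and $m>t$.
\item[(iii)] The least size of an $r$-locating-dominating code in $\F^n$
is $(2+o(1))2^n/V(n,r)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate. In (ii), both $V(n,r)$ and $V(m,t)$ are at least
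$3$, so \eqref{lb1} gives
$$M_r(n)M_t(m)\ge\frac94\cdot\frac{2^{n+m}}{V(n,r)V(m,t)}
\ge\frac94\cdot\frac{2^{n+m}}{V(n+m,r+t)}.$$
By Theorem~\ref{Tmain}, this exceeds $M_{r+t}(n+m)$ when $n+m$ is large.
For (iii), every identifying code is locating-dominating. Conversely, a
locating-dominating code $C$ covers every word, and covers at most $2|C|$
words just once, whence $|C|V(n,r)\ge2^{n+1}-2|C|$.
\end{proof}

We turn to growing radii, writing $h$ for the binary entropy function.

\begin{remark}
Some restriction on $r$ is necessary in Theorem~\ref{Tmain}. Let $C$ be
$(r,\le1)$-identifying, fix $x$, and choose $i\in[n]$ uniformly at
random. The set $I_r(x+\{i\})$ has entropy $\log_2n$. A codeword at
distance $j\in\{r,r+1\}$ from $x$ belongs to it with probability $j/n$,
and for other codewords membership does not depend on $i$. Using
subadditivity of entropy and summing over $x$, we get
$$2^n\log_2n\le|C|\left(\binom nr h\Bigl(\frac rn\Bigr)
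+\binom n{r+1}h\Bigl(\frac{r+1}n\Bigr)\right).$$
For $r=\lfloor n^\alpha\rfloor$ with $0<\alpha<1$, this yields
$M_r(n)\ge(\frac1{1-\alpha}-o(1))2^n/V(n,r)$. So the constant $2$ cannot
be attained when $\alpha>1/2$.
\end{remark}

When $r/n\to\rho<1/2$ and $\ell$ is fixed,
$\Mrl(n)=2^{(1-h(\rho)+o(1))n}$. This is due to Honkala and Lobstein
\cite{hl} for $\ell=1$ and to Janson and Laihonen \cite{jl} in general.
The latter also proved \cite[Theorem 4]{jl} that, for fixed $\ell$ and
$0<a<b$,
\begin{equation}\label{jl}
\Mrl(n)=O(n^{3/2})\qquad\text{if }\ n/2-b\sqrt n\le r\le n/2-a\sqrt n.
\end{equation}
Their lower bound in this range is linear in $n$. Our second theorem,
also proved in Section~\ref{Spf}, shows that $3/2$ is the true exponent
as soon as $\ell\ge2$.

\begin{theorem}\label{Tlarge}
Uniformly for all $r\ge0$ and $\ell\ge2$,
$$\Mrl(n)\ge\bigl(\sqrt{2\pi}-o(1)\bigr)\frac{n^{3/2}}{\log_2n}.$$
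Hence $\Mrl(n)=n^{3/2+o(1)}$ for every fixed $\ell\ge2$ and $r$ as in
\eqref{jl}.
\end{theorem}

We do not know whether the logarithm can be removed, nor what the
exponent is for $\ell=1$.

\section{Proofs of the main results}\label{Spf}

Except in the proof of Theorem~\ref{Tlarge}, the radius $r\ge1$ is fixed
from now on. An \emph{$r$-set} is a set of $r$ coordinates. The
following structure allows a pair of codewords to single out one of its
midpoints.

\begin{definition}
A \emph{marked code} is a code $C\subseteq\F^n$ together with a set
$\Gamma(c)\subseteq[n]$ for each $c\in C$. An \emph{$L$-fan} at a word
$x$ is a family of $L$ distinct $r$-sets $A_1,\dots,A_L$ such that, for
every $j$,
\begin{equation}\label{fan}
x+A_j\in C,\qquad A_j\cap\Gamma(x+A_j)=\emptyset,\qquad
A_i\subseteq\Gamma(x+A_j)\ \text{ for all } i\ne j.
\end{equation}
The marked code is \emph{$(L,\eps)$-good} if
$|C|\binom nr\le(1+\eps)L2^n$ and all but at most $\eps2^n$ words have
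an $L$-fan.
\end{definition}

The members of a fan are pairwise disjoint. If $C$ is marked, we mark
$C\times\F^m$ by $\Gamma(c,u)=\Gamma(c)$. A fan at $x$ is then also a fan
at every word $(x,u)$.

The main work lies in the next theorem, which is proved in
Section~\ref{Sconstr}.

\begin{theorem}\label{Tfan}
Let $\mu\ge2$ be an integer and let $0<\eps<1$. For every sufficiently
large $n$ there is a $(\mu,\eps)$-good marked code in $\F^n$.
\end{theorem}

In the rest of this section, $\mu=\max\{2,2\ell-1\}$. A word $x$ is
\emph{regular} for a marked code $C$ if it has a $\mu$-fan and
$|I_r(C;x)|=\mu$. In that case the fan accounts for all the codewords
covering $x$. A word $x$ is \emph{protected} by a code $C$ if there are
$2\ell+1$ pairwise disjoint $r$-sets $A$ with $x+A\in C$.

\begin{lemma}\label{Lcrit}
Let $C_0\subseteq C\subseteq\F^n$, where $C_0$ is marked and may be
empty. If every word is regular for $C_0$ or protected by $C$, then $C$
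is $(r,\le\ell)$-identifying.
\end{lemma}

\begin{proof}
We use two observations.

(a) Let $y=x+B$ with $B\ne\emptyset$, and let $A$ be an $r$-set. Then $y$
covers $x+A$ if and only if $|A\cap B|\ge|B|/2$. So if $A_1,A_2,\dots$
are pairwise disjoint $r$-sets, $y$ covers at most two of the words
$x+A_j$. If it covers both $x+A_i$ and $x+A_j$, where $i\neq j$, then
$B\subseteq A_i\cup A_j$.

(b) Two distinct regular words cover at most one common codeword of
$C_0$. Indeed, if a regular word $x$ covers distinct $c,c'\in C_0$, then
\eqref{fan} gives $\supp(x+c)=\supp(c+c')\setminus\Gamma(c)$, which
determines $x$.

Suppose that $I_r(C;X)=I_r(C;Y)$, where $X\ne Y$ and $|X|,|Y|\le\ell$.
By (a), the $2\ell+1$ codewords protecting a word cannot all be covered
by $\ell$ other words. Hence no word in the symmetric difference of $X$
and $Y$ is protected, and all these words are regular. From now on we
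consider only codewords of $C_0$; note that $I_r(C_0;X)=I_r(C_0;Y)$.

We may assume that there is $x\in X\setminus Y$. Let $W=X\cap Y$, so that
$|W|\le\ell-1$. The $\mu$ codewords in $I_r(C_0;x)$ are covered by $Y$,
and (a) and (b) give
$$\mu\le2|W|+|Y\setminus X|=|W|+|Y|\le2\ell-1.$$
For $\ell=1$ this is a contradiction. For $\ell\ge2$ equality holds
throughout. Thus $|W|=\ell-1$, $X=W\cup\{x\}$ and $Y=W\cup\{y\}$ for a
regular word $y\notin X$, and every word of $W$ covers two elements of
$I_r(C_0;x)$. By symmetry, every word of $W$ also covers two elements of
$I_r(C_0;y)$.

Since $2|W|<\mu$, some $c\in I_r(C_0;x)$ is not covered by $W$, and so
$c\in I_r(C_0;y)$. Take $w\in W$. The two elements of $I_r(C_0;x)$
covered by $w$ differ from $c$, so (a) and \eqref{fan} give
$\supp(w+x)\subseteq\Gamma(c)$. In the same way
$\supp(w+y)\subseteq\Gamma(c)$. Therefore
$\supp(x+y)\subseteq\Gamma(c)$. On the other hand, $\supp(x+c)$ and
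$\supp(y+c)$ are disjoint from $\Gamma(c)$ by \eqref{fan}, and hence so
is $\supp(x+y)$. This forces $x=y$, a contradiction.
\end{proof}

It remains to protect the exceptional words at negligible cost. We do
this with a small reserve of coordinates, adapting a device used for
covering codes by Cooper, Ellis and Kahng \cite{cek} and by Krivelevich,
Sudakov and Vu \cite{ksv}.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
The lower bound follows from \eqref{lb1} and \eqref{lb2}. For the upper
bound we may assume, by passing to subsequences, that $\ell$ is constant
or that $\ell\to\infty$. Fix $0<\eta<1$, and let
$n_2=\lfloor\eta n\rfloor$ and $n_1=n-n_2$. We first find
$C_1,U\subseteq\F^{n_1}$ with
\begin{equation}\label{first}
|C_1|\le(1+o(1))\,\mu\,2^{n_1}\Big/\binom{n_1}r,\qquad |U|=o(2^{n_1}),
\end{equation}
such that every word outside $U$ is regular for $C_1$ or protected by
$C_1$.

(i) Let $\ell$ be constant. Take a $(\mu,\eps)$-good marked code $C_1$
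from Theorem~\ref{Tfan}. For large $n$,
$$\sum_x|I_r(C_1;x)|=|C_1|V(n_1,r)\le(1+2\eps)\mu2^{n_1}.$$
At least $(1-\eps)2^{n_1}$ words have a $\mu$-fan, and each contributes
at least $\mu$ to the sum. So at most $3\eps\mu2^{n_1}$ of them
contribute more than $\mu$, and at most $(3\mu+1)\eps2^{n_1}$ words are
not regular. Letting $\eps\to0$ slowly, we obtain \eqref{first}.

(ii) Let $\ell\to\infty$. Put each word into $C_1$ independently with
probability $(2+\eps)\ell/\binom{n_1}r$; the marks play no role here.
For a given $x$, the number of $r$-sets $A$ with $x+A\in C_1$ is binomial
with mean $(2+\eps)\ell$. The expected number of intersecting pairs among
these sets is $O(\ell^2/n)=o(\ell)$. Delete one set from each such pair.
By Chebyshev's and Markov's inequalities, at least $2\ell+1$ sets remain
with probability $1-o(1)$. So the expected number of unprotected words is
$o(2^{n_1})$. Since $|C_1|$ is concentrated around its mean, we again
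obtain \eqref{first} by letting $\eps\to0$ slowly.

Next we construct a code $C_2\subseteq\F^{n_2}$ protecting every word.
Let $a$ be the largest integer with $r2^a\le n_2$. For large $n$ we can
choose $S\subseteq\F^a$ with $|S|=2\ell+1$. Take $r$ disjoint groups of
$2^a$ coordinates, and label the coordinates of each group by the
elements of $\F^a$. For $u\in\F^{n_2}$, let $\sigma_i(u)$ be the sum of
the labels of the nonzero coordinates of $u$ in the $i$th group. Put
$$C_2=\{u\in\F^{n_2}\mid\sigma_1(u)=\dots=\sigma_r(u)\in S\}.$$
Given any $u$ and any $s\in S$, we reach $C_2$ by changing, for each $i$,
the coordinate labelled $\sigma_i(u)+s$ in the $i$th group. Different
$s$ give disjoint $r$-sets, so $u$ is protected. The density of $C_2$ is
$(2\ell+1)2^{-ar}=O(\mu n^{-r})$, with a constant depending only on $r$
and $\eta$.

Finally, let
$$C_0=C_1\times\F^{n_2},\qquad C=C_0\cup(U\times C_2).$$
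If $x\notin U$, then $(x,u)$ is regular for $C_0$ or protected by $C_0$.
(For regularity, note that the codewords covering a regular $x$ are at
distance exactly $r$ from it.) If $x\in U$, then $(x,u)$ is protected by
$\{x\}\times C_2$. So $C$ is $(r,\le\ell)$-identifying by
Lemma~\ref{Lcrit}, and
$$\frac{|C|}{2^n}\le(1+o(1))\frac{\mu}{\binom{n_1}r}+o(\mu n^{-r})
=\bigl((1-\eta)^{-r}+o(1)\bigr)\frac{\mu}{V(n,r)}.$$
As $\eta$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlarge}]
Let $C\subseteq\F^{n-1}\times\F$ be $(r,\le2)$-identifying. For
$x\in\F^{n-1}$, put
$$J(x)=\{(u,a)\in C\mid d(u,x)<r\},\qquad
K(x)=\{(u,a)\in C\mid d(u,x)=r\}.$$
The word $(x,b)$ covers exactly the codewords in $J(x)$ and those
codewords in $K(x)$ whose last coordinate is $b$. If $K(x)=K(y)$ with
$x\ne y$, then the distinct sets $\{(x,0),(y,1)\}$ and $\{(x,1),(y,0)\}$
both cover precisely $J(x)\cup J(y)\cup K(x)$. Hence the map $K$ is
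injective.

We finish with the usual entropy bound for separating systems (cf.\
\cite{katona}). For a uniformly random $x$, the set $K(x)$ has entropy
$n-1$, and it contains each codeword with probability
$$p=2^{1-n}\binom{n-1}r\le(1+o(1))\sqrt{2/(\pi n)}.$$
By subadditivity,
$n-1\le|C|\,h(p)\le(1+o(1))\,|C|\,(2\pi n)^{-1/2}\log_2n$.
\end{proof}

\section{Construction of good marked codes}\label{Sconstr}

We prove Theorem~\ref{Tfan} in two steps. First we construct good marked
codes with large fans, for which random fluctuations are harmless. Then
we reduce the size of the fans to $\mu$, and the size of the code in
proportion. The conditions \eqref{fan}, which gave identification in
Lemma~\ref{Lcrit}, are also what makes this reduction possible.

Both steps use the following standard fact about the field $\F_q$ with
$q$ elements. Extend a linearly independent (possibly empty) family in
$\F_q^m$ by independent uniformly random vectors, to a total of at most
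$m$ vectors. Then
\begin{equation}\label{rank}
\P(\text{the extended family is linearly dependent})
\le\sum_{j\ge1}q^{-j}=\frac1{q-1}.
\end{equation}

In the first step we attach random vectors to the coordinates and select
words by linear conditions on their supports. This idea comes from the
work of Ellis, Ivan and Leader \cite{eil} on Tur\'an problems in the
hypercube; a version with a distinguished extra vector appears in
Grebennikov and Marciano \cite{gm}.

\begin{lemma}\label{Llarge}
Let $0<\eps<1$. For every sufficiently large $L$ there is $N_0$ such
that $\F^N$ contains an $(L,\eps)$-good marked code for all $N\ge N_0$.
\end{lemma}

\begin{proof}
We choose $L$, an integer $k$, a prime $q$ and the length $N$ in this
order, each sufficiently large in terms of $r$, $\eps$ and the earlier
ones. The symbols $O$ and $o$ refer to $N\to\infty$ with the other
parameters fixed. Put
$$\Lambda=(1+\eps/3)L,\qquad \delta=\frac{(r+1)2^k}{q-1},\qquad
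p=\Lambda q^{r2^k}\Big/\binom Nr.$$

\emph{The code.} Split $[N]$ into $k$ blocks whose sizes differ by at
most one. Let $\cS$ be the set of the $2^k$ words that are constant on
every block. For each $s\in\cS$ and $0\le m\le N+2r$, choose vectors
$$v_0,v_1,\dots,v_N\in\F_q^m,$$
which we call the \emph{system} $(s,m)$. All vectors in all systems are
independent and uniformly random.

Let $c\in\F^N$, $s\in\cS$ and $Z=\supp(c+s)$. We call $c$
\emph{$s$-special} if, in the system $(s,|Z|+r)$, the vectors $v_i$,
$i\in Z$, are linearly independent and their span contains $v_0$. In that
case we write $v_0=\sum_{i\in Z}\alpha_iv_i$ and set
$$\Gamma_s(c)=\{i\in Z\mid\alpha_i=0\}.$$
Independently of everything else, declare each word \emph{active} with
probability $p$. Let $D$ consist of the active words that are $s$-special
for every $s\in\cS$, and mark it by
$\Gamma(c)=\bigcup_{s\in\cS}\Gamma_s(c)$. A word is $s$-special with
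probability at most $q^{-r}$, independently for different $s$. Therefore
\begin{equation}\label{size}
\E|D|\le\Lambda2^N\Big/\binom Nr.
\end{equation}

\emph{The codewords around a word.} Fix $x\in\F^N$, and let
$X_s=\supp(x+s)$. For each $s\in\cS$, reveal the following $r+1$ families
of vectors:
\begin{itemize}
\item $(v_i)_{i\in X_s}$ in the system $(s,|X_s|)$;
\item $(v_i)_{i\in X_s\cup\{0\}}$ in the system $(s,|X_s|+2b)$, for
$b=1,\dots,r$.
\end{itemize}
By \eqref{rank}, with probability at least $1-\delta$ every one of these
$(r+1)2^k$ families is linearly independent. Until the last paragraph of
the proof we condition on any such outcome.

For an $r$-set $A$, let $\cE_{s,A}$ be the event that $x+A$ is
$s$-special and $A\cap\Gamma_s(x+A)=\emptyset$. Let $b=|A\setminus X_s|$.
The support of $x+A+s$ is $(X_s\setminus A)\cup(A\setminus X_s)$, which
has $|X_s|-r+2b$ elements. So $\cE_{s,A}$ concerns the system
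$(s,|X_s|+2b)$.

Suppose that $b=0$. In this system $(v_i)_{i\in X_s}$ is a basis and
$v_0$ has not been revealed. The coordinates $\alpha_i^s$, $i\in X_s$, of
$v_0$ in this basis are thus independent and uniform, and
\begin{equation}\label{down}
\cE_{s,A}\text{ holds}\iff\alpha^s_i=0\text{ for all }i\in A.
\end{equation}
This has probability $q^{-r}$.

Suppose that $b\ge1$. Pass to the quotient by the span of
$(v_i)_{i\in X_s\setminus A}$. It has dimension $r+b$, and the image of
$v_0$ is a fixed nonzero vector. The images of the $b$ unrevealed vectors
$v_i$, $i\in A\setminus X_s$, are independent and uniform. The event
$\cE_{s,A}$ says that these images are linearly independent, and that the
image of $v_0$ is a combination of them with all coefficients nonzero.
Given the first condition, the second has probability
$(q-1)^b/(q^{r+b}-1)$, by symmetry among the nonzero vectors. This number
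lies between $(1-r/q)q^{-r}$ and $q^{-r}$. Using \eqref{rank}, we have in
both cases
\begin{equation}\label{prob}
\Bigl(1-\frac{r+1}{q-1}\Bigr)q^{-r}\le\P(\cE_{s,A})\le q^{-r}.
\end{equation}

Let $\cA$ be the family of $r$-sets $A$ with $x+A\in D$ and
$A\cap\Gamma(x+A)=\emptyset$. Thus $A\in\cA$ exactly when $x+A$ is active
and $\cE_{s,A}$ holds for all $s$. Different $s$ use different systems,
so \eqref{prob} gives
$$(1-\delta)\Lambda\Big/\binom Nr\le\P(A\in\cA)\le\Lambda\Big/\binom Nr.$$
The event $\cE_{s,A}$ depends only on coordinates $\alpha_i^s$ or
unrevealed vectors $v_i$ with $i\in A$. Hence the events $A\in\cA$ and
$A'\in\cA$ are independent when $A\cap A'=\emptyset$. There are
$O(N^{2r-1})$ pairs of distinct intersecting $r$-sets, and each such pair
lies in $\cA$ with probability at most $p^2=O(N^{-2r})$. Consequently
$$\E|\cA|\ge(1-\delta)\Lambda\ge(1+\eps/6)L,\qquad
\operatorname{Var}|\cA|\le\Lambda+o(1)\le2L,$$
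and Chebyshev's inequality yields
\begin{equation}\label{cheb}
\P(|\cA|<L)\le\frac{72}{\eps^2L}.
\end{equation}

\emph{The fan.} Call a pair of distinct $r$-sets $A,A'$ \emph{scattered}
if they are disjoint and no block contains two elements of $A\cup A'$.
Two random distinct coordinates lie in the same block with probability at
most $1/k$. So at most a fraction $\binom{2r}2/k$ of the disjoint pairs
are not scattered, and the preceding estimates give
\begin{equation}\label{scat}
\P(\cA\text{ contains a pair that is not scattered})
\le\frac{2r^2\Lambda^2}k+o(1).
\end{equation}
Let $A,A'\in\cA$ be scattered. We can choose $s\in\cS$, block by block,
so that it differs from $x$ in every coordinate of $A\cup A'$. Then
$A\cup A'\subseteq X_s$, and \eqref{down} shows that $\alpha_i^s=0$ for
all $i\in A\cup A'$. The expansion defining $\Gamma_s(x+A)$ is
$v_0=\sum_{i\in X_s\setminus A}\alpha_i^sv_i$, so
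$$A'\subseteq\Gamma_s(x+A)\subseteq\Gamma(x+A).$$
Thus, if all pairs in $\cA$ are scattered, any $L$ members of $\cA$ form
a fan at $x$.

We now remove the conditioning. By \eqref{cheb} and \eqref{scat}, the
probability that $x$ has no $L$-fan is at most
$$\frac{72}{\eps^2L}+\frac{2r^2\Lambda^2}k+\delta+o(1),$$
which is at most $\eps^2/5$ by our choice of parameters. By Markov's
inequality, the probability that more than $\eps2^N$ words have no
$L$-fan is at most $\eps/5$. By \eqref{size}, the probability that
$|D|\binom Nr>(1+\eps)L2^N$ is at most
$(1+\eps/3)/(1+\eps)\le1-\eps/3$. So $D$ is $(L,\eps)$-good with positive
probability.
\end{proof}

For the second step, we divide each fan into $Q$ groups of $\mu$ sets,
and let a linear form in some auxiliary symbols decide which group is
used. We then return to binary words by recording the parity and the
Hamming syndrome of blocks of coordinates, as in the standard
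concatenation constructions (see \cite{chll}).

\begin{lemma}\label{Lthin}
Let $\mu\ge2$, let $Q\ge2$ be a power of two, and let $N>r\mu Q$. Let
$D\subseteq\F^N$ be a marked code for which all but at most $\eps2^N$
words have a $\mu Q$-fan. If $\nu\ge2^N$ and $n=NQ^\nu$, then there is a
marked code $C\subseteq\F^n$ with
$$\frac{|C|}{2^n}\le\frac1{Q^{r\nu+1}}\cdot\frac{|D|}{2^N}$$
for which all but at most $\bigl(\eps+\frac\mu{Q-1}\bigr)2^n$ words have
a $\mu$-fan.
\end{lemma}

\begin{proof}
Let $G\subseteq\F^N$ be the set of words having a $\mu Q$-fan. For each
$x\in G$, fix such a fan $\cA(x)$, let $T(x)$ be the union of its
members, and fix a labelling $\tau_x\colon\cA(x)\to\F_Q$ that takes every
value exactly $\mu$ times.

Let $\Omega=\F_Q^\nu$. Since $\nu\ge2^N$, we can assign distinct
coordinate functions $\pi_x\colon\Omega\to\F_Q$ to the words $x\in G$.
Define a linear form on $\Omega^N$ by
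$$f_x(\xi)=\sum_{i\in[N]\setminus T(x)}\pi_x(\xi_i),\qquad
\xi=(\xi_1,\dots,\xi_N)\in\Omega^N.$$
It is nonzero because $|T(x)|=r\mu Q<N$. For an $r$-set $A$, let
$\Omega^A\subseteq\Omega^N$ be the subspace, of dimension $r\nu$, of the
vectors vanishing outside $A$.

\emph{An affine subspace for each codeword.} Fix $c\in D$, and let
$$\cB(c)=\{A\mid c+A\in G\text{ and }A\in\cA(c+A)\},\qquad
g=|\cB(c)|\le2^N\le\nu.$$
Let $A\in\cB(c)$. The form $f_{c+A}$ vanishes on $\Omega^A$, since
$A\subseteq T(c+A)$. We claim that the other $g-1$ forms $f_{c+A'}$,
$A'\in\cB(c)\setminus\{A\}$, are linearly independent on $\Omega^A$.
Indeed, \eqref{fan} gives
$$A\cap\Gamma(c)=\emptyset\qquad\text{and}\qquad
T(c+A')\subseteq A'\cup\Gamma(c).$$
So the nonempty set $A\setminus A'$ avoids $T(c+A')$, and $f_{c+A'}$ is
nonzero on $\Omega^A$. For different $A'$ these forms involve disjoint
sets of variables, because the $\pi_{c+A'}$ are distinct. This proves the
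claim.

Choose $r\nu-g+1$ further linear forms $\varphi_{c,j}$ on $\Omega^N$,
independently and uniformly at random. For $A\in\cB(c)$, call the pair
$(c,A)$ \emph{successful} if the $r\nu$ forms
\begin{equation}\label{forms}
f_{c+A'}\quad(A'\in\cB(c)\setminus\{A\}),\qquad
\varphi_{c,j}\quad(1\le j\le r\nu-g+1)
\end{equation}
are linearly independent on $\Omega^A$. By the claim and \eqref{rank},
each pair fails to be successful with probability at most $1/(Q-1)$.

If no pair $(c,A)$ is successful, put $H_c=\emptyset$. Otherwise let
$H_c$ be the set of solutions $\xi\in\Omega^N$ of the $r\nu+1$ equations
\begin{equation}\label{eqs}
f_{c+A}(\xi)=\tau_{c+A}(A)\quad(A\in\cB(c)),\qquad
\varphi_{c,j}(\xi)=0\quad(1\le j\le r\nu-g+1).
\end{equation}
The forms in \eqref{eqs} are then linearly independent. To see this, take
a successful pair $(c,A)$. The forms \eqref{forms} are independent on
$\Omega^A$, while the remaining form $f_{c+A}$ is nonzero and vanishes on
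$\Omega^A$. So in all cases
\begin{equation}\label{Hc}
|H_c|\le Q^{-r\nu-1}|\Omega^N|.
\end{equation}
Moreover, for a successful pair $(c,A)$ and any $\xi\in\Omega^N$,
\begin{equation}\label{reach}
f_{c+A}(\xi)=\tau_{c+A}(A)\quad\Longrightarrow\quad
\xi+\zeta\in H_c\text{ for some }\zeta\in\Omega^A.
\end{equation}
This is because adding $\zeta\in\Omega^A$ does not change $f_{c+A}$, and
can give the forms \eqref{forms} any prescribed values.

\emph{The binary code.} Index the coordinates of $\F^n$ by
$[N]\times\Omega$. For $z\in\F^n$, define $x(z)\in\F^N$ and
$\xi(z)\in\Omega^N$ by
$$x(z)_i=\sum_{\omega\in\Omega}z_{(i,\omega)},\qquad
\xi(z)_i=\sum_{\omega\in\Omega}z_{(i,\omega)}\,\omega.$$
Since $\F_Q$ has characteristic two, changing the coordinate $(i,\omega)$
of $z$ changes $x(z)_i$ and adds $\omega$ to $\xi(z)_i$. Thus
$z\mapsto(x(z),\xi(z))$ is a group homomorphism onto
$\F^N\times\Omega^N$. Let
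$$C=\{z\in\F^n\mid x(z)\in D,\ \xi(z)\in H_{x(z)}\},\qquad
\Gamma(z)=\Gamma(x(z))\times\Omega.$$
By \eqref{Hc}, the required bound on $|C|$ holds for every choice of the
random forms.

Let $z$ be a word with $x=x(z)\in G$, and put $\xi=\xi(z)$. Exactly $\mu$
members $A_1,\dots,A_\mu$ of $\cA(x)$ have the label $f_x(\xi)$. With
probability at least $1-\mu/(Q-1)$, all the pairs $(x+A_j,A_j)$ are
successful. In that case \eqref{reach} gives
$\zeta^{(j)}\in\Omega^{A_j}$ with $\xi+\zeta^{(j)}\in H_{x+A_j}$. Define
the $r$-sets
$$\widetilde A_j=\{(i,\zeta^{(j)}_i)\mid i\in A_j\},\qquad
j=1,\dots,\mu.$$
Then $z+\widetilde A_j\in C$ and
$\Gamma(z+\widetilde A_j)=\Gamma(x+A_j)\times\Omega$. Since
$A_1,\dots,A_\mu$ form a fan at $x$, the sets
$\widetilde A_1,\dots,\widetilde A_\mu$ form a fan at $z$.

The expected proportion of words without a $\mu$-fan is therefore at most
$\eps+\mu/(Q-1)$, and some choice of the forms does at least as well.
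\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfan}]
Let $\eps'=\eps/3$. Choose a power of two $Q$ so large that
$\mu/(Q-1)\le\eps'$ and that Lemma~\ref{Llarge} applies with $\eps'$ and
$L=\mu Q$. Take $N_0$ from that lemma, and increase it so that
$N_0>r\mu Q$ and
$$(N+1)^r/r!\le(1+\eps')\binom Nr\qquad\text{for all }N\ge N_0.$$

Given a large $n$, define $\nu$ by $N_0Q^\nu\le n<N_0Q^{\nu+1}$, and let
$N=\lfloor n/Q^\nu\rfloor$. Then $N_0\le N<N_0Q$, so $\nu\ge2^N$ once $n$
is large enough. Apply Lemma~\ref{Lthin} to a $(\mu Q,\eps')$-good marked
code $D\subseteq\F^N$, and take the product of the resulting code with
$\F^{n-NQ^\nu}$. This gives a marked code $C\subseteq\F^n$ for which all
but at most $2\eps'2^n$ words have a $\mu$-fan. Since $n<(N+1)Q^\nu$, we
have $\binom nr\le(1+\eps')\binom NrQ^{r\nu}$, and hence
$$\frac{|C|}{2^n}\binom nr
\le\frac{1+\eps'}Q\cdot\frac{|D|}{2^N}\binom Nr
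\le(1+\eps')^2\mu\le(1+\eps)\mu.$$
Thus $C$ is $(\mu,\eps)$-good.
\end{proof}

\end{document}
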